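# Complexity of piecewise testable separation of one-counter languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the following problem: given two one-counter automata (OCA), is there a piecewise testable language that includes the language of the first and is disjoint from the language of the second? The problem was known to be decidable, with no bound on its complexity. We prove that it is coNP-complete. The upper bound allows zero tests, ε-transitions, binary counter updates, and an alphabet that is part of the input. The lower bound holds for deterministic OCA with unit updates over two letters. With unit updates and no zero tests, the problem is P-complete. If one automaton has additional blind counters, it is not elementary.

## 1 Introduction

**One-counter languages** are accepted by finite automata that can update a single non-negative counter and test it for zero. Such *one-counter automata* (OCA) describe processes that keep track of one unbounded quantity, such as the number of pending requests. A single OCA is easy to analyse: non-emptiness is in NP even for binary updates [11]. Two OCA that read the same word, however, can jointly check the computations of a two-counter machine, so disjointness of their languages is undecidable.

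A common substitute for disjointness is **separability**. A language $S$ separates $K$ from $L$ if $K\subseteq S$ and $S\cap L=\emptyset$. A separator from a simple class is a simple reason why $K$ and $L$ are disjoint. For OCA, the outcome depends sharply on the class.

- Separability by *regular* languages is undecidable. Czerwiński and Lasota [5] prove this for every class that contains the Boolean combinations of languages $w\Sigma^*$, and hence also for the first-order definable and the locally testable languages. For OCA without zero tests, they show that regular separability is PSPACE-complete.
- Separability by *downward closed* languages is in polynomial time for unit updates, because Atig et al. [2] compute the downward closure of such an OCA in polynomial time.
- *Piecewise testable* languages [16] are the Boolean combinations of downward closed languages. Membership in such a language depends only on the scattered subwords of bounded length. For example, the absence of the subword $ba$ separates $\{a^mb^m\mid m\ge1\}$ from $\{b^ma^m\mid m\ge1\}$. No piecewise testable language separates it from $\{a^mb^{m+1}\mid m\ge1\}$.

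For regular languages, piecewise testable separability is well understood. Almeida and Zeitoun [1] proved it decidable. Czerwiński, Martens, and Masopust [6] and Place, van Rooijen, and Zeitoun [14] gave polynomial-time algorithms for nondeterministic finite automata (NFA), and Masopust [12] proved P-completeness.

Czerwiński, Martens, van Rooijen, Zeitoun, and Zetzsche [7] extended decidability to context-free languages and many other classes. Their procedure enumerates separators and witnesses of inseparability side by side, so it comes with no bound on the running time. To our knowledge, no bound has been given since for OCA, not even a primitive recursive one.

### Our contribution

We settle the complexity of piecewise testable separability for OCA. From now on, *separable* refers to this class of separators.

**Upper bound:** Separability is in coNP (Theorem 7). For comparison, disjointness is undecidable, and with binary updates it remains PSPACE-complete even without zero tests [4]. The proof has three steps.

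- By [7], two languages are inseparable if and only if they contain a common *pattern*. We show that the patterns contained in a one-counter language again form a one-counter language (Theorem 3). This reduces our problem to an instance of the undecidable disjointness problem.
- We prove that these instances are special. If the two automata for patterns accept a common word, then they accept one in polynomially many *phases*. Each phase is a single step, or a factor in which one of the two counters is never tested and drifts in one direction (Lemma 10). This is the main step.
- We search for such a word in NP (Lemma 12).

**Polynomial-time cases:** For unit updates, separability is P-complete if neither automaton has zero tests, or if one of them is an NFA (Theorem 13).

**Lower bounds:** Separability is coNP-hard for deterministic OCA with unit updates over two letters (Theorem 15). If one automaton also has blind counters, the problem is TOWER-hard (Theorem 16).

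Our algorithms decide whether a separator exists. We do not bound the length of the subwords that a separator must inspect, and we do not treat general context-free languages.

### Applications

A language is piecewise testable if and only if it is separable from its complement. A deterministic OCA rejects a word when its run blocks or ends in a non-final configuration. Each of these events says that the counter lies in some interval, which a nondeterministic OCA of polynomial size can check. So *piecewise testability* of deterministic OCA with binary updates is in coNP.

An *infinite zigzag* between two languages is a sequence of words, each a subword of the next, that belong alternately to the first language and to the second. One exists exactly when the languages are inseparable [6]. For OCA, its existence is therefore NP-complete.

## 2 Preliminaries

### 2.1 One-counter automata

An OCA is a tuple $\mathcal A=(Q,\Sigma,\delta,q_0,q_f)$, where $\delta$ is a finite set of transitions $(p,a,s,q)$ with $p,q\in Q$, $a\in\Sigma\cup\{\varepsilon\}$, and $s\in\mathbb Z\cup\{\mathrm z\}$. Integers are written in binary. A *configuration* is a pair in $Q\times\mathbb N$. A transition with $s\in\mathbb Z$ leads from $(p,c)$ to $(q,c+s)$, provided that $c+s\ge0$. A transition with $s=\mathrm z$ is a *zero test* and leads from $(p,0)$ to $(q,0)$.

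A *walk* is a sequence of transitions with matching states. Its *effect* is the sum of its updates, and its *alphabet* is the set of letters it reads. A *run* is a walk executed from a configuration. The language $L(\mathcal A)$ consists of the words read by runs from $(q_0,0)$ to $(q_f,0)$. Acceptance by final state reduces to this by emptying the counter at the end.

An OCA is *unary* if all its updates lie in $\{-1,0,1\}$, and it is a *net* if it has no zero tests. An NFA is a net whose updates are all $0$. An OCA is *deterministic* if it has no ε-transitions and at most one transition is enabled for each configuration and letter.

### 2.2 Separability and patterns

Write $u\sim_k v$ if $u$ and $v$ have the same scattered subwords of length at most $k$. A language is *piecewise testable* if it is a union of $\sim_k$-classes for some $k$. Thus $K$ and $L$ are separable if and only if, for some $k$, no word of $K$ is $\sim_k$-equivalent to a word of $L$.

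A *pattern* is a word over the alphabet $\Sigma\cup\{[B]\mid B\subseteq\Sigma\}$. Let $B^{\circledast}$ be the set of words whose alphabet is exactly $B$. For $N\ge1$, put
$$L_N(a)=\{a\}\quad(a\in\Sigma),\qquad L_N([B])=(B^{\circledast})^N,$$
and extend $L_N$ to patterns by concatenation. A language $L$ *contains* the pattern $w$ if $L\cap L_N(w)\neq\emptyset$ for all $N\ge1$.

**Theorem 1** ([7, Theorem 2.1]). *Two languages are inseparable if and only if they contain a common pattern.*

The letter $[\emptyset]$ is not used in [7]. Allowing it changes nothing, since $L_N([\emptyset])=\{\varepsilon\}$.

### 2.3 Convention on cycles

A *cycle at $q$* is a possibly empty walk from $q$ to $q$ **without zero tests**. A cycle with effect $e$ is *safe* if every prefix has effect at least $\min(0,e)$.

**Lemma 2.** *Every cycle has a safe rotation. If $\gamma$ is a safe cycle at $q$ with effect $e$, then $\gamma^k$ is a run from $(q,c)$ to $(q,c+ke)$ whenever $c\ge0$ and $c+ke\ge0$.*

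*Proof.* For the first claim, rotate the cycle so that it starts after a prefix of least effect. For the second, during each copy of $\gamma$ the counter is at least the smaller of its values at the two ends of that copy. Both values lie between $c$ and $c+ke$. ∎

## 3 Patterns of a one-counter language

In this section we construct, from an OCA $\mathcal A$, an OCA $\mathcal A^\sharp$ that reads patterns.

**Theorem 3.** *The automaton $\mathcal A^\sharp$ accepts exactly the patterns contained in $L(\mathcal A)$.*

To read $[B]$, the automaton silently follows transitions of $\mathcal A$ over $B$, and on the way it points to a repeatable walk whose alphabet is exactly $B$. A walk that restores the configuration can always be repeated. A cycle that changes the counter can be repeated if an earlier cycle can make the counter large and a later one can bring it back. Atig et al. use this fact for downward closures [2, Section 3]. Here the two compensating cycles must also respect the pattern, so we restrict the letters they may read.

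**Definition 4** (pump). We distinguish three kinds of *pumps* at a state $q$:

- a *zero pump* is a run from $(q,0)$ to $(q,0)$;
- a *level pump* is a safe cycle at $q$ with effect $0$;
- a *free pump* is any cycle at $q$.

A *site* is a state together with a kind. The pumps at a site include the empty walk and are closed under concatenation.

**Definition 5** (pattern automaton). The states of $\mathcal A^\sharp$ are triples $(q,m,\beta)$. Here $q\in Q$, the *mode* $m$ is *exact* or *large*, and $\beta$ is one of $\mathit{out}$, $(B,1)$, $(B,2)$ with $B\subseteq\Sigma$. The *scope* of a state is $\emptyset$ if $\beta=\mathit{out}$, and $B$ otherwise. The initial and final states are $(q_0,\mathit{exact},\mathit{out})$ and $(q_f,\mathit{exact},\mathit{out})$. There are four types of transitions.

1. *Simulate.* A transition $(p,a,s,q)$ of $\mathcal A$ changes the first component from $p$ to $q$ and performs $s$. If $\beta=\mathit{out}$, it reads $a$. Otherwise it reads $\varepsilon$, and it requires $a\in B\cup\{\varepsilon\}$. Zero tests require the exact mode.
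2. *Open and close.* Change $\beta$ from $\mathit{out}$ to $(B,1)$, or from $(B,2)$ to $\mathit{out}$.
3. *Raise and lower.* Change the mode from exact to large if there is a safe cycle at $q$ with positive effect and all letters in the scope. Change it back if there is such a cycle with negative effect.
4. *Read.* Read $[B]$ and change $\beta$ from $(B,1)$ to $(B,2)$, if there is a pump at $q$ with alphabet exactly $B$. For a zero pump, this transition is a zero test and requires the exact mode. For a free pump, it requires the large mode. For a level pump, there is no further condition.

Transitions of types 2–4 change neither $q$ nor the counter, and those of types 2 and 3 read $\varepsilon$.

The part of a run from an open step to the next close step is a *block*. The simulated transitions of a run form a run of $\mathcal A$, its *projection*. For each raise, lower, or read step of a run, we fix a cycle or pump that justifies it.

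**Lemma 6** (expansion). *Let $\pi$ be a run of $\mathcal A^\sharp$ that begins and ends in the exact mode, and let $N\ge1$. One can insert into the projection of $\pi$*

- *at each read step, at least $N$ copies of its pump, and*
- *at each raise or lower step, some copies of its cycle,*

*so that the result is a run of $\mathcal A$ with the same first and last configurations.*

*Proof.* In the exact mode, only zero pumps and level pumps occur. They restore the configuration, so we insert $N$ copies of each.

Now consider the part of $\pi$ from a raise step to the next lower step. It has no zero tests. Let the cycles of these two steps be $\alpha$, with effect $e>0$, and $\alpha'$, with effect $-f<0$. The pumps of the read steps in between are cycles. Let $g$ be the sum of their effects.

Insert $Nf$ copies of each of these pumps, $xf$ copies of $\alpha$, and $y=xe+Ng$ copies of $\alpha'$. The total effect inserted is $Nfg+xfe-yf=0$. If $x$ is large enough, then $y\ge0$, and the counter stays non-negative between the copies of $\alpha$ and those of $\alpha'$. By Lemma 2, it also stays non-negative during these copies. ∎

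*Proof of Theorem 3.* Suppose that $\mathcal A^\sharp$ accepts $w$, and apply Lemma 6 to an accepting run. Outside the blocks, the inserted cycles read nothing. A block that reads $[B]$ yields a word over $B$ with a factor in $(B^\circledast)^N$, and such a word itself lies in $(B^\circledast)^N$. So $\mathcal A$ accepts a word of $L_N(w)$, for every $N\geq 1$.

Conversely, let $L(\mathcal A)$ contain $w$. Let $n=|Q|$, let $W\ge1$ bound the absolute values of the updates, and put
$$H=(2|w|+1)\,nW,\qquad N=\bigl(2n(H+1)+1\bigr)\,n .$$
Take an accepting run $\rho$ on a word of $L_N(w)$. Cut it into at most $2|w|+1$ *pieces*: one transition for each letter of $w$ in $\Sigma$, one piece for each letter $[B]$, and pieces of ε-transitions around these. Let $\mathcal A^\sharp$ simulate $\rho$, with a block around each $[B]$-piece. It remains to place the read, raise, and lower steps.

*Read steps.* A $[B]$-piece consists of $N$ runs, each with alphabet exactly $B$. Call such a run *low* if it visits a counter value at most $H$.

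Suppose that more than $2n(H+1)$ of these runs are low. Then three of them share a configuration. Between its occurrences in the first and the third, we find a run from this configuration to itself with alphabet $B$. If this run has a zero test, then its rotation starting with that test is a zero pump, and we read $[B]$ just before the test. Otherwise it is a cycle with effect $0$. A safe rotation of it is a level pump, and we read $[B]$ where this rotation starts.

Suppose instead that at most $2n(H+1)$ runs are low. Then some $n$ consecutive runs are not low. Two of their $n+1$ endpoints have the same state, which gives a free pump with alphabet $B$. We read $[B]$ at the first of these two endpoints and call this moment *critical*. At a critical moment, the counter exceeds $H$.

*Raise and lower steps.* Consider a factor of $\rho$ between two consecutive visits to counter value $0$ that contains a critical moment. It has no zero tests. Its prefix up to the first critical moment has effect greater than $H$, so the part of this prefix in some piece has effect greater than $nW$. This part has more than one transition. Hence it lies in a $[B]$-piece or an ε-piece, and its letters are in the current scope.

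Decompose this part into a walk with fewer than $n$ transitions and some simple cycles. One of the cycles has positive effect. A safe rotation of it begins with a transition of the part, and we raise just before that transition. Symmetrically, we lower just after a suitable transition between the last critical moment and the end of the factor.

Now all critical moments are in the large mode. All zero tests, including those of read steps, are in the exact mode. So we have an accepting run of $\mathcal A^\sharp$ on $w$. ∎

## 4 Separability: Upper bound

This section proves our main result.

**Theorem 7.** *Separability of two OCA is in coNP.*

Fix OCA $\mathcal A_1$ and $\mathcal A_2$ over $\Sigma$, with at most $n$ states each. By Theorems 1 and 3, we have to decide whether $\mathcal A_1^\sharp$ and $\mathcal A_2^\sharp$ accept a common word. There are two obstacles. These automata have exponential size, which we address in subsection 4.1. More seriously, their product is a two-counter machine.

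To overcome the second obstacle, we replace complicated parts of a common pattern by single letters $[B]$. An automaton can pump a long part of its run if it keeps testing for zero there, or if it keeps meeting cycles of both signs. When both automata can do so, we find two pumps with the same alphabet and collapse the part into one block (subsection 4.2). In what remains, only one counter at a time needs to be tracked exactly (subsection 4.3).

### 4.1 Restricting the alphabets

Let $\sigma_1$ be a site of $\mathcal A_1$ and $\sigma_2$ a site of $\mathcal A_2$. Consider the sets $B$ such that both sites have a pump with alphabet exactly $B$. These sets include $\emptyset$ and are closed under union, so there is a largest one, $B(\sigma_1,\sigma_2)$. Such largest common alphabets also underlie the algorithms for NFA [6, 14].

Let $\mathcal B$ be the family of all sets $B(\sigma_1,\sigma_2)$, so that $|\mathcal B|\le9n^2$. Let $\mathcal C_i$ be the restriction of $\mathcal A_i^\sharp$ to blocks with $B\in\mathcal B$. It has polynomial size.

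**Lemma 8.** *The languages $L(\mathcal A_1)$ and $L(\mathcal A_2)$ are inseparable if and only if $L(\mathcal C_1)\cap L(\mathcal C_2)\ne\emptyset$.*

*Proof.* By Theorems 1 and 3, it suffices to turn a common word of $\mathcal A_1^\sharp$ and $\mathcal A_2^\sharp$ into one of $\mathcal C_1$ and $\mathcal C_2$. Fix two accepting runs. Suppose that they read an occurrence of $[B]$ using sites $\sigma_1$ and $\sigma_2$. Replace $B$ by its superset $B(\sigma_1,\sigma_2)$, both in this letter and in the two blocks. The read steps remain valid by the definition of $B(\sigma_1,\sigma_2)$. The other steps remain valid because the scope has only grown. Do this for every occurrence. ∎

### 4.2 Phase bounding

A *joint run* of two OCA $\mathcal C_1,\mathcal C_2$ is a sequence of *steps* in which the transitions of each automaton form a run. A step is either an ε-transition of one automaton, or a pair of transitions that read the same letter. The joint run is accepting if both runs are.

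**Definition 9** (phase). Let $T$ be the set of transitions of $\mathcal C_i$ that occur in a factor of a joint run. The factor is *monotone for $i$* if

- $T$ contains no zero test, and
- one cannot form from $T$ both a cycle with positive effect and a cycle with negative effect.

A *phase* is a factor that is a single step or is monotone for some $i$.

The cycles in this definition need not occur as factors of the run. Put $M=(2|\Sigma|+4)\,n^2$.

**Lemma 10** (phase bounding). *If the automata $\mathcal C_1$ and $\mathcal C_2$ of subsection 4.1 accept a common word, then they have an accepting joint run that consists of at most $10M^4$ phases.*

*Proof.* Two accepting runs on the same word can be interleaved into a sequence of *units*. A unit is either one step outside the blocks, or a pair of matching blocks. Such a pair is executed in five parts: the steps of $\mathcal C_1$ before its read step, those of $\mathcal C_2$, the joint read step, the remaining steps of $\mathcal C_1$, and those of $\mathcal C_2$. A part in which only one automaton moves is monotone for the other. So each unit consists of at most five phases.

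A *group* is a non-empty sequence of consecutive units that is a single unit or is monotone for some $i$. Among all accepting joint runs of the above form and all their partitions into groups, choose one with the least number $h$ of groups. It suffices to prove $h<2M^4$. We assume $h\ge2M^4$ and construct a joint run with fewer groups.

*Step 1: uniform windows.* Call a sequence of at least two consecutive groups a *window*. By minimality of $h$, a window is monotone for neither automaton.

Take $M^4$ consecutive windows and split them into $M^2$ bundles of $M^2$ windows. If every bundle contains a zero test of $\mathcal C_1$, use the bundles as new windows. Otherwise keep only the windows of one bundle without such a test. Repeat this for $\mathcal C_2$, with $M$ bundles of $M$ windows. We obtain $M$ consecutive windows such that each $\mathcal C_i$ falls under one of two cases.

- (T) Every window contains a zero test of $\mathcal C_i$.
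- (F) No window contains a zero test of $\mathcal C_i$. Then, in every window, the transitions of $\mathcal C_i$ form cycles of both signs.

In each window, choose an *anchor* for $\mathcal C_i$. In case (T), this is the moment just before one of its zero tests, so the counter is $0$ and the mode is exact. In case (F), it is the beginning of the window.

Label each window with the states of $\mathcal A_1$ and $\mathcal A_2$ at the respective anchors. Some $r=2|\Sigma|+4$ windows have the same label $(q_1,q_2)$. Call them $U_1,\dots,U_r$, from left to right.

*Step 2: a stable alphabet.* For $1\le t\le|\Sigma|+2$, let $S_t$ be the factor from the beginning of $U_t$ to the end of $U_{r+1-t}$. Let $X_t\subseteq\Sigma$ consist of the letters of $\Sigma$ read in $S_t$, together with the members of all sets $B$ such that $[B]$ is read in $S_t$. Since
$$X_1\supseteq X_2\supseteq\dots\supseteq X_{|\Sigma|+2},$$
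there is a $t\le|\Sigma|+1$ with $X_t=X_{t+1}$. Call this set $X$. Every transition simulated in $S_t$, and every pump or cycle that justifies a step of $S_t$, has its letters in $X$.

*Step 3: two pumps with alphabet $X$.* Let $\pi_i$ be the run of $\mathcal C_i$ between its anchors in $U_t$ and $U_{r+1-t}$. It lies within $S_t$ and covers $S_{t+1}$.

In case (T), apply Lemma 6 to $\pi_i$ with $N=1$. This gives a zero pump at $q_i$. In case (F), the projection of $\pi_i$ is a cycle at $q_i$, and no read step of $\pi_i$ uses a zero pump. Inserting the pump of each read step once gives a free pump at $q_i$.

In both cases, the alphabet of the new pump includes $X_{t+1}$ and is included in $X_t$. So it equals $X$. Let $\sigma_i$ be its site, and put $B=B(\sigma_1,\sigma_2)$. Then $B\in\mathcal B$ and $X\subseteq B$.

*Step 4: collapsing $S_t$.* For each $i$, we replace the run of $\mathcal C_i$ in $S_t$ by a single block with scope $B$. The block simulates the same transitions of $\mathcal A_i$, which is possible because $X\subseteq B$. The old open, read, and close steps are dropped. The block reads $[B]$ at the anchor in $U_{t+1}$, using the site $\sigma_i$. It remains to specify the modes.

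In case (T), keep all raise and lower steps. They are valid in the larger scope. The read step is valid because, at the anchor, the counter is $0$ and the mode is exact.

In case (F), drop all raise and lower steps. The transitions of $\mathcal C_i$ in $U_t$ form a cycle with positive effect. Its projection is a cycle of $\mathcal A_i$ with the same effect and with letters in $X$. A safe rotation of this cycle begins with a transition simulated in $U_t$. If $S_t$ begins in the exact mode, raise just before that transition. Similarly, if $S_t$ ends in the exact mode, lower within $U_{r+1-t}$, using a cycle with negative effect. The mode at the anchor in $U_{t+1}$ is now large, as the read step requires. The block has no zero tests, so all its other steps are valid too.

In both cases, the block leads between the same configurations of $\mathcal C_i$ as the run it replaces. The two blocks form one unit. We have therefore replaced $S_t$, which consists of at least two groups, by one group. This contradicts the minimality of $h$. ∎

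### 4.3 Intersection under phase bounds

Call a relation on integers, depending on some input, *guessable* if a nondeterministic polynomial-time procedure describes it as follows. Each accepting computation outputs a system of linear equations and inequalities over $\mathbb Z$, possibly with auxiliary variables. A tuple belongs to the relation if and only if it extends to a solution of one of these systems.

**Lemma 11.** *Let an OCA be given, with states $p,q$ and with integer weights, in binary, on its transitions. The following relation on $x,y,z$ is guessable: there is a run from $(p,x)$ to $(q,y)$ with total weight $z$.*

This lemma combines known techniques. Reachability without weights is in NP by Haase et al. [11], and nets with additional integer counters are treated by Bizière et al. [3]. We need both weights and zero tests, so we give a proof in Appendix A.

**Lemma 12.** *There is a nondeterministic polynomial-time algorithm that takes two OCA $\mathcal C_1,\mathcal C_2$ and a number $h$ in unary, and behaves as follows. If there is an accepting joint run with at most $h$ phases, then some computation accepts. If some computation accepts, then $L(\mathcal C_1)\cap L(\mathcal C_2)\ne\emptyset$.*

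*Proof.* The algorithm guesses polynomially many *checkpoints*, including the ends of all phases, and the pair of states at each. For each checkpoint it introduces two non-negative variables for the counter values. The first checkpoint must be initial and the last final, both with counters $0$. A phase that is a single step is guessed and gives linear constraints directly.

For a phase that is monotone for $i$, the algorithm guesses $i$ and a set $T$ of transitions of $\mathcal C_i$ without zero tests. It checks, by the Bellman–Ford algorithm, that $T$ has no negative cycle or no positive cycle. The checkpoints cut the phase into *segments*, in which $\mathcal C_i$ is restricted as follows.

- If $T$ has no negative cycle, it may use only transitions of $T$ whose source is its state at some checkpoint of the phase at or before the start of the segment.
- Otherwise, it may use only transitions of $T$ whose target is its state at some checkpoint of the phase at or after the end of the segment.

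For each segment, form the product of the two automata under this restriction. View it as a weighted OCA whose counter is that of $\mathcal C_{3-i}$ and whose weights are the updates of $\mathcal C_i$. Guess a system for it by Lemma 11, with $z$ equal to the change of the counter of $\mathcal C_i$ across the segment. Finally, check in NP that the conjunction of all systems has an integer solution [10].

Suppose that a joint run with at most $h$ phases exists. In each monotone phase, place checkpoints at the first visit of each state of $\mathcal C_i$ in the first case, and at the last visit in the second. The run then obeys the restrictions, so some computation accepts.

Conversely, a solution yields a sequence of steps from the initial to the final configurations. The only condition not enforced directly is that, in a phase monotone for $i$, the counter of $\mathcal C_i$ stays non-negative. Suppose that $T$ has no negative cycle. Just before any of its transitions, $\mathcal C_i$ is in the same state as at an earlier checkpoint of the phase. The walk in between is a cycle over $T$, so the counter is at least its value at that checkpoint. Hence it is non-negative. In the other case, compare the value just after a transition with the value at a later checkpoint. ∎

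*Proof of Theorem 7.* We show that inseparability is in NP. Guess a family of at most $9n^2$ subsets of $\Sigma$. For each $i$, build the part of $\mathcal A_i^\sharp$ over this family, guessing which raise, lower, and read transitions to include. By Lemma 11, each included transition can be certified in NP:

- A safe cycle at $q$ with positive effect is a run without zero tests from $(q,0)$ to some $(q,c)$ with $c>0$. One with negative effect is such a run from $(q,c)$ to $(q,0)$.
- A site has a pump with alphabet exactly $B$ if and only if, for each $a\in B$, it has a pump over $B$ that reads $a$. For zero pumps, this asks for a run from $(q,0)$ to $(q,0)$. For level pumps, it asks for such a run without zero tests. For free pumps, it is a graph reachability question.

Then run the algorithm of Lemma 12 with $h=10M^4$.

The guessed automata are always parts of $\mathcal A_1^\sharp$ and $\mathcal A_2^\sharp$. So acceptance implies inseparability, by Theorems 1 and 3. One of the guesses is the pair $\mathcal C_1,\mathcal C_2$. So inseparability implies acceptance, by Lemmas 8 and 10. ∎

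## 5 Separability: Polynomial-time cases

For unary automata, $\mathcal C_1$ and $\mathcal C_2$ can be computed without guessing. Lemma 8 then gives a polynomial-time algorithm whenever their product is simple enough.

**Theorem 13.** *Separability is P-complete for two unary nets, and also for a unary OCA and an NFA.*

*Proof.* Hardness holds already for two NFA [12].

Reachability in unary OCA is decidable in polynomial time, as for pushdown automata. So are, therefore, the questions about cycles and pumps in the proof of Theorem 7.

To compute $B(\sigma_1,\sigma_2)$, start with $B=\Sigma$. Repeatedly delete a letter $a$ if one of the two sites has no pump over $B$ that reads $a$. No letter of $B(\sigma_1,\sigma_2)$ is ever deleted. When the process stops, both sites have a pump with alphabet exactly $B$, so $B=B(\sigma_1,\sigma_2)$. Thus $\mathcal C_1$ and $\mathcal C_2$ are computable in polynomial time.

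If $\mathcal A_i$ is a net, then every zero pump is a level pump. The read transitions that test for zero are then redundant, and deleting them makes $\mathcal C_i$ a net. For two unary nets, the product is a two-dimensional vector addition system with states and unary updates, where reachability is in NL [9]. If $\mathcal A_2$ is an NFA, then so is $\mathcal C_2$, and the product is a unary OCA. ∎

Unary updates are needed in both cases. A language is separable from $\Sigma^*$ exactly when it is empty, and emptiness of nets with binary updates is coNP-hard by a direct reduction from Subset Sum.

## 6 Lower bounds

In both reductions, the two automata share the work of checking a computation. We arrange that equivalent words of the two languages are equal. Separability then coincides with disjointness.

**Lemma 14.** *Let $D\subseteq\Sigma$ and $u\sim_k v$. Suppose that $u=u_0d_1u_1\cdots d_mu_m$, where $m<k$, all $d_j$ lie in $D$, and no $u_j$ has a letter in $D$. Then $v=v_0d_1v_1\cdots d_mv_m$, where no $v_j$ has a letter in $D$ and $u_j\sim_{k-m}v_j$ for all $j$.*

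*Proof.* The projections of $u$ and $v$ to $D$ have the same subwords of length at most $m+1$, so they are equal. A word $x$ without letters in $D$ is a subword of $u_j$ if and only if $d_1\cdots d_j\,x\,d_{j+1}\cdots d_m$ is a subword of $u$. The same holds for $v$. ∎

We also use the fact that $a^x\sim_k a^y$ and $x<k$ imply $x=y$.

**Theorem 15.** *Separability is coNP-hard for deterministic unary OCA over a two-letter alphabet.*

*Proof.* Let $\varphi$ be a 3-CNF formula with $r$ variables and $m$ clauses, and let $p_1,\dots,p_r$ be the first $r$ primes. As is standard, let a number $x$ encode the assignment in which variable $i$ is true exactly when $p_i$ divides $x$. Let $\ell$ be least with $2^\ell>p_1\cdots p_r$. Then every assignment has a code below $2^\ell$. Whether $x$ satisfies a given clause depends only on $x$ modulo a product of at most three of the primes, and this product is polynomial in $r$.

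Consider words $a^{x_0}b\,a^{x_1}b\cdots a^{x_{\ell+m}}b$ and the following conditions:

- $(c_0)$: $x_0=0$;
- $(c_j)$, for $1\le j\le\ell$: $\lfloor x_j/2\rfloor=x_{j-1}$;
- $(c_j)$, for $\ell<j\le\ell+m$: $x_j=x_{j-1}$, and $x_j$ satisfies clause $j-\ell$.

Let $L_1$ consist of the words of this form that satisfy $(c_j)$ for all odd $j$. Let $L_2$ consist of those that satisfy $(c_j)$ for all even $j$.

Each language is accepted by a deterministic unary OCA of polynomial size. To check $(c_j)$ for $j\geq 1$, the automaton counts up on $a^{x_{j-1}}$. It then counts down on $a^{x_j}$, on every second letter if $j\le\ell$, and tests for zero on the next $b$. Residues are kept in the state. Under all the conditions up to $(c_\ell)$, the value $x_\ell$ ranges over $0,\dots,2^\ell-1$. So $L_1\cap L_2\ne\emptyset$ if and only if $\varphi$ is satisfiable.

Let $k=2^\ell+\ell+m+1$, and suppose that $u\in L_1$, $v\in L_2$, and $u\sim_k v$. By Lemma 14, corresponding powers of $a$ in $u$ and $v$ are $\sim_{2^\ell}$-equivalent. We claim that their exponents agree and satisfy $x_j<2^{\min(j,\ell)}$. Indeed, $(c_j)$ holds in one of the two words. By induction on $j$, the exponent in that word obeys the bound, so the exponent in the other word is the same. Hence $u=v$.

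Thus $L_1$ and $L_2$ are separable if and only if they are disjoint, that is, if and only if $\varphi$ is unsatisfiable. ∎

Theorems 7 and 15 together show that separability of OCA is coNP-complete.

Finally, we add *blind counters*. These hold integers, are never tested during a run, and must be zero at its start and end. Separability remains decidable by [7], since the resulting languages form a full trio with effectively semilinear Parikh images. However, a blind counter can limit the number of zero tests, which prevents the collapsing in Lemma 10.

**Theorem 16.** *Separability of an OCA with blind counters from an OCA is TOWER-hard, and hence not elementary.*

*Proof.* Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(i+1)=2^{\mathrm{tow}(i)}$. Given a deterministic two-counter machine $\mathcal M$ and a number $n$ in unary, it is TOWER-complete to decide whether $\mathcal M$, started with zero counters, halts within $\mathrm{tow}(n)$ steps [15]. We let the halting state loop. Let $\mathcal D$ be the machine that increments its first counter forever.

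Encode a configuration $(s,c,d)$ by the *item* $a^xs$ with $x=2^c3^d$. A step keeps $x$, or multiplies or divides it by $2$ or $3$, depending on $s$ and on $x$ modulo $6$. So an OCA can check that one item is the successor of another.

Consider words $w_0\#w_1\#\cdots w_n\#$, where each $w_i$ is a non-empty sequence of items, and the following conditions.

1. The first item of $w_i$ is the initial configuration of $\mathcal D$ if $i<n$, and of $\mathcal M$ if $i=n$. The last item of $w_n$ has the halting state.
2. Every item of $w_i$ after the first is the successor of the preceding one.
3. The word $w_0$ has two items. If the last item of $w_i$ is $a^xs$ and $i<n$, then $w_{i+1}$ has $x+1$ items.

Under these conditions, $w_i$ describes $\mathrm{tow}(i)$ steps. So they can be met if and only if $\mathcal M$ halts in time.

Both automata check the form of the word. The first also checks condition 1, condition 2 for items in even positions of each $w_i$, and condition 3, with one blind counter for each $i$. The second checks condition 2 for items in odd positions.

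Let $u$ and $v$ be accepted by the first and the second automaton, respectively, with $u\sim_k v$ and $k>3^{\mathrm{tow}(n)}+\mathrm{tow}(n)+n+2$. Lemma 14 for $D=\{\#\}$ splits them into factors $u_i\sim_{k-n-1}v_i$. We show by induction that $u_i=v_i$.

If the earlier factors agree, then they satisfy all three conditions, so $u_i$ has $\mathrm{tow}(i)+1$ items. Apply Lemma 14 to $u_i$ and $v_i$, with $D$ the set of machine states. The two factors have the same sequence of states, and corresponding exponents agree whenever one of them is at most $3^{\mathrm{tow}(n)}$. The first exponent of $u_i$ is $1$. Each later exponent is at most three times its predecessor in one of the two words. By induction, all exponents agree.

Hence $u=v$, and the two languages are separable if and only if $\mathcal M$ does not halt in time. Since TOWER is closed under complement, the theorem follows. ∎

## A Weighted runs: Proof of Lemma 11

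We use two facts about integer solutions.

- **(F1)** A system of linear equations and inequalities that has an integer solution has one of polynomial bit length [10].
- **(F2)** Let $X\subseteq\mathbb Z^d$ be finite, with entries at most $W\ge1$ in absolute value. Every non-negative integer combination of $X$ is such a combination of at most $2d\log_2(4dW)$ elements of $X$ [8].

Guessable relations are closed under projection, under conjunctions of polynomially many relations, and under unions indexed by guesses of polynomial length. Let $n$ be the number of states.

### A.1 Runs without zero tests

We rearrange a run by moving cycles to the first or last visit of a state, according to their sign. Atig et al. use this rearrangement for Parikh images [2, Section 5.1]. We first rotate each cycle so that it is safe.

Take a run without zero tests, and mark the first and the last visit of each state. We maintain a run that consists of a *skeleton* with cycles attached at marked positions. Initially, the skeleton is the whole run.

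Suppose that a state repeats strictly between two consecutive marks. Remove a simple cycle from this part of the skeleton, and take a safe rotation of it, at a state $q$. Since $q$ occurs at an unmarked position, its first visit precedes the removed cycle and its last visit follows it. Attach the rotation at the first visit if its effect is non-negative, and at the last visit otherwise.

Between the old and the new location, counter values can only increase. Elsewhere they do not change. The attached cycle begins and ends at non-negative values, so by Lemma 2 we still have a run. Its endpoints and weight are unchanged.

When no such repetition remains, the skeleton has at most $2n(n+1)$ transitions. The cycles attached at any one mark either all have non-negative effect or all have negative effect. Apply (F2) to their vectors (effect, weight). This replaces them by powers of polynomially many of the same cycles, with the same total effect and weight. From one copy to the next, the counter still moves monotonically between the same two values. So we again have a run.

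The procedure guesses a skeleton and polynomially many safe simple cycles attached to it, and introduces a non-negative variable for the multiplicity of each cycle. It requires the counter to be non-negative at the start, after each skeleton transition, and after each power of a cycle. It also requires the initial value to be $x$, the final value $y$, and the weight $z$. These constraints are linear. By Lemma 2, every solution describes a run, and we have shown that every run is accounted for.

### A.2 Runs with zero tests

A run with zero tests has three parts: a run without tests that ends at counter value $0$, a *middle* run between two configurations with counter value $0$, and another run without tests. By subsection A.1, it suffices to describe the weights of middle runs between two given states.

A middle run is a sequence of *hops*. A hop is a zero test, or a run without tests between two configurations with counter value $0$. The weights of runs with polynomially many hops are guessable by subsection A.1. Call a run from $(q,0)$ to $(q,0)$ with at most $n$ hops a *loop at $q$*.

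Among the endpoints of the hops, mark the first occurrence of each state, and also the final endpoint. While a state repeats strictly between two consecutive marks, remove a loop. This leaves at most $n(n+1)$ hops, whose endpoints carry the same set $R$ of states as before. Conversely, loops at states of $R$ can be inserted freely into the remaining run.

So we guess the states of a run with at most $n(n+1)$ hops. Let $S$ be the set of weights of loops at these states, which is guessable. It remains to show that the set of finite sums of elements of $S$ is guessable. This is a one-dimensional version of the elimination of stars by Piskac and Kuncak [13].

Suppose that $S$ has a positive element. By (F1), its least positive element $g$ has polynomial bit length. For a positive $s\in S$, let $s'$ be the least positive element of $S$ that is congruent to $s$ modulo $g$. The congruence is a linear constraint of polynomial size. So $s'$ also has polynomial bit length, by (F1), and $s=s'+jg$ for some $j\ge0$. Negative elements are treated symmetrically.

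Thus every sum of elements of $S$ is a sum of elements of $S$ of polynomial bit length. By (F2), polynomially many distinct ones suffice. The procedure guesses them in binary and includes, for each, a system that certifies its membership in $S$. It then takes their multiplicities as non-negative variables. This completes the proof of Lemma 11. ∎
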